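\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}

\title{\bf Counting clique factors modulo $q$\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for fixed $r\ge3$ and $q\ge2$, the number of
$K_r$-factors of $G(n,p)$ is asymptotically uniform modulo $q$
whenever $r\mid n$ and $p$ is bounded away from $1$ and of larger
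order than the Johansson--Kahn--Vu threshold
$n^{-2/r}(\log n)^{1/\binom r2}$. The same holds for perfect
matchings in random $r$-uniform hypergraphs, down to the threshold
in Shamir's problem.
\end{abstract}

\section{Introduction}

A \emph{$K_r$-factor} of a graph is a partition of its vertex set
into cliques of size $r$. We always assume that $r$ divides the
number $n$ of vertices, and we measure the distance between two
distributions by total variation.

Our starting point is the following theorem, proved for constant
$p$ by Kolaitis and Kopparty \cite{KK} and in general by DeMarco,
Kahn and Redlich \cite{DKR}.

\begin{theorem}\label{Tsmall}
Let $q\ge2$, let $H$ be a fixed connected graph with at least one
edge, and let $m(H)$ be the largest ratio of edges to vertices in a
subgraph of $H$. If $p\le1/2$ and $pn^{1/m(H)}\to\infty$, then the
number of copies of $H$ in $G(n,p)$ is asymptotically uniform
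modulo $q$.
\end{theorem}

\noindent
(Both papers also treat several graphs jointly.) So once $p$ is
large enough for copies of $H$ to appear, the residue of their
number is as random as it could be.

Does this principle extend to spanning subgraphs? The count is then
a polynomial of degree at least $n/2$ in the edge indicators, while
the character estimates behind Theorem~\ref{Tsmall} deteriorate
exponentially with the degree. The principle can also fail. The
number of perfect matchings of a graph is congruent mod $2$ to a
Pfaffian, so in $G(n,1/2)$, with $n$ even, it is odd with limiting
probability $\prod_{i\ge1}(1-2^{1-2i})=0.419\ldots$.

The closest earlier work is on weighted perfect matchings of
complete bipartite graphs, that is, on permanents. Ghasemi, Gross
and Kopparty \cite{GGK} conjectured that the permanent of a
uniformly random matrix over a finite field of odd order is
asymptotically uniform (see \cite{HKS} for the history). Hunter,
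Kwan and Sauermann \cite{HKS} showed that it is more uniform than
the determinant, over prime fields for any fixed nonconstant entry
distribution, and Sun, Yang and Zeng \cite{SYZ} proved the
conjecture. For $K_r$-factors with $r\ge3$ we know of no earlier
result or explicit conjecture, even when $p=1/2$ and $q=2$. Here we
settle the question for all $r\ge3$ and all $q$, down to the order
of the existence threshold.

We treat two random $r$-uniform hypergraphs $\K$ on $[n]$ together.
In the \emph{clique model}, $\K$ consists of the $r$-cliques of
$G=G(n,p)$, and we put $d=n^{r-1}p^{\binom r2}$. In the
\emph{binomial model}, each $r$-set belongs to $\K$ independently
with probability $p$, and we put $d=n^{r-1}p$. In both, $d$ is the
order of the expected degree, and $N$ denotes the number of perfect
matchings of $\K$. Johansson, Kahn and Vu \cite{JKV} proved that
$N>0$ with high probability once $d\ge C\log n$; the binomial case
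was Shamir's problem. See \cite{FKNP} for a second proof in that
case and \cite{Kahn,Riordan,Heckel} for the sharp thresholds.

\begin{theorem}\label{MT}
Fix $r\ge3$, $q\ge2$ and $\eps\in(0,1)$, and let $\eta=1/(16r^2)$.
In either model, if $0<p\le1-\eps$, then the distance of
$N\bmod q$ from the uniform distribution on $\ZZ_q$ is
\[
O\left(\frac{\log n}{\min\{d,n^{\eta}\}}\right).
\]
In particular it tends to $0$ if $d/\log n\to\infty$.
\end{theorem}

\noindent
(Here and below, implied constants depend only on $r$, $q$ and
$\eps$.)

For example, the number of triangle factors of $G(n,p)$ is odd with
probability $1/2+o(1)$ whenever $p\le0.99$ and
$pn^{2/3}(\log n)^{-1/3}\to\infty$. The order $\log n$ in the
condition on $d$ cannot be lowered: if $d\le c\log n$ with $c$
small, then with high probability some vertex lies in no member of
$\K$, and $N=0$.

Since $q$ is arbitrary, we also have the following.

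\begin{corollary}\label{Cor}
In either model, if $p\le1-\eps$ and $d/\log n\to\infty$, then
$\max_a\Pr(N=a)\to0$.
\end{corollary}

\noindent
The case $a=0$ recovers the order of the threshold in \cite{JKV},
which our proof does not use.

\medskip
The idea we take from \cite{DKR} is to expose sparse random bits in
two rounds. The first round decides which bits are fair coins and
supplies many disjoint monomials in those coins; the second is then
governed by a character estimate for constant $p$. We apply this to
the edges at one vertex at a time, where $N$ has bounded degree.
The coefficients are now counts of smaller factors, and the work is
to show that enough of them are nonzero. Following such ``minors''
as a structure grows is familiar from permanents \cite{TV,HKS}. We
control them by a recursion with two ingredients. By Jensen's
inequality, the cliques at a vertex may be replaced by cliques
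through $r-2$ further random vertices (a comparison in the spirit
of McDiarmid's \cite{McD}). By Cauchy--Schwarz, the choice of the
last vertex of the clique may then be replaced by a signed choice
between two random vertices, which leaves a smaller problem of the
same kind.

\section{Proof}

Put $M=\min\{d,n^\eta\}$. We may assume that $n$ is large and that
$M\ge C\log n$ for a large constant $C$, since otherwise there is
nothing to prove. Fix a prime $\ell\mid q$ and let
$\omega=e^{2\pi i/\ell}$. From now on, ``zero'' and ``nonzero''
refer to residues mod $\ell$ when applied to coefficients. Call a
$q$th root of unity $\zeta$ \emph{admissible} if $\ell$ divides its
order; then $\operatorname{Re}\zeta^a\le\cos(2\pi/q)$ for nonzero
$a$. Each $q$th root of unity other than $1$ is admissible for some
$\ell$, so by Fourier inversion on $\ZZ_q$ it suffices to show that
\begin{equation}\label{goal}
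|\E\zeta^N|=O(M^{-1}\log n)\qquad\text{for admissible $\zeta$.}
\end{equation}

We use two standard tools. The first is the Cauchy--Schwarz
inequality of Babai, Nisan and Szegedy \cite{BNS}, which also
underlies \cite{KK,DKR}.

\begin{lemma}\label{CS}
Let $Q$ be an integer polynomial of degree at most $s$ in
independent $0$--$1$ random variables $z_a$, partitioned into $s$
classes. Let $T$ be the sum of those terms of $Q$ that have one
variable from each class. If $z'$ is an independent copy of $z$ and
$|\zeta|=1$, then
$|\E\zeta^{Q(z)}|^{2^s}\le\E\zeta^{T(z-z')}$.
\end{lemma}

\noindent
(Apply Cauchy--Schwarz once for each class. In the resulting
alternating sum, every term that misses a class cancels.)

The second is Janson's inequality in its Laplace transform form;
see \cite{Janson} or the proof of \cite[Theorem 2.14]{JLR}. A
\emph{$\lambda$-random} set contains each point independently with
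probability $\lambda$.

\begin{lemma}\label{Jan}
Let $Y$ be the number of members of a family $\F$ of nonempty sets
that lie in a $\lambda$-random set, and let $\mu=\E Y$. Suppose
that for each $S\in\F$,
\[
\sum\{\lambda^{|S'\sm S|}:S'\in\F,\ S'\cap S\ne\emptyset\}\le\Lambda .
\]
Then $\E e^{-\tau Y}\le\exp[-(\mu/\Lambda)(1-e^{-\tau\Lambda})]$
for $\tau\ge0$. In particular $\Pr(Y=0)\le e^{-\mu/\Lambda}$, and
$\E e^{-\tau Y}\le e^{-\tau\mu/2}$ if $\tau\Lambda\le1$.
\end{lemma}

\subsection*{Exposing one vertex}

Let $V_0\subseteq V\subseteq[n]$ with $|V_0|\ge n/(2r)-1$, and let
$v\in[n]\sm V$. Let $\varphi$ be a random variable independent of
the random graph or hypergraph. A random integer-valued function
$h$ on the $(r-1)$-subsets of $V$ is \emph{local} if, for each $S$,
the value $h(S)$ is determined by $\varphi$ and $\K[V\sm S]$. Given
such an $h$, set
\[
Q=\sum\{h(S):S\cup\{v\}\in\K\},\qquad
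\HH=\{S:h(S)\text{ is nonzero}\}.
\]
Independently of all this, choose distinct
$b_1,\dots,b_{r-2}\in V_0$ uniformly at random, and put
\[
A=\{b_1,\dots,b_{r-3}\},\qquad V_1=V_0\sm A,\qquad
m=|V_1|\ge n/(3r).
\]
For $b\in V_1$ and $a\in V\sm A$ let $u_b(a)=h(A\cup\{a,b\})$, with
$u_b(b)=0$. Let $w_b$ be the number of $a\in V\sm A$ for which
$u_b(a)$ is nonzero, and $\theta_b$ the fraction of $a\in V_1$ for
which it is nonzero; thus $w_b\ge m\theta_b$. In expectations $b$
stands for $b_{r-2}$, which given $A$ is uniform on $V_1$. A
subscript on $\E$ or $\Pr$ means that only the indicated variable
is averaged. Finally, let $\delta=\E_b\theta_b$.

\begin{proposition}\label{link}
There is a constant $c_1\in(0,1]$ such that, with $\kappa=c_1M/n$,
for every local $h$ and admissible $\zeta$,
\begin{align}
|\E\zeta^Q|&\le\E e^{-\kappa w_b}+n^{-3},\label{linkA}\\
|\E\zeta^Q|&\le\Pr(\delta\le2^{-8})+n^{-3}.\label{linkB}
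\end{align}
\end{proposition}

\begin{proof}
The binomial model is easy. Given $\varphi$ and $\K[V]$, the sum
$Q$ is linear in independent indicators, so the conditional
expectation of $\zeta^Q$ has modulus at most
$\exp[-\Omega(p|\HH|)]$. Let $X$ be the number of pairs $S$ with
$A\cup S\in\HH$. Then $|\HH|=\Omega(n^{r-3}\E_AX)$, so Jensen's
inequality gives $|\E\zeta^Q|\le\E\exp[-\Omega(MX/n^2)]$. Since
$X\ge(m/2)\E_bw_b\ge\delta m^2/2$, another application of Jensen
gives \eqref{linkA}, and $M\ge C\log n$ gives \eqref{linkB}.

We turn to the clique model. Here $p\ge n^{-2/r}$, so the numbers
$d_j=n^{j-1}p^{\binom j2}$ satisfy
\begin{equation}\label{dj}
d_1=1,\qquad d_j\ge n^{(j-1)(r-j)/r}\ge n^{1/3}\quad(2\le j\le r-1).
\end{equation}
For $1\le i\le s\le r-1$ put
$D_{i,s}=\max_{i\le j\le s}n^{s-j}p^{\binom s2-\binom j2}$.
Call a graph on a subset of $[n]$ \emph{typical} if, for a suitable
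constant $c>0$,
\begin{itemize}
\item[(T1)] for $1\le i\le s\le r-1$, each $i$-set lies in at most
$D_{i,s}\log^rn$ cliques of size $s$;
\item[(T2)] each matrix over $\ZZ_\ell$ that is indexed by
vertices, vanishes off the edges and has $e$ nonzero entries has
rank at least $ce/n$.
\end{itemize}
With probability $1-O(n^{-10})$, $G$ and hence all its induced
subgraphs are typical. For (T1), let $Z$ count the $s$-cliques
containing a given $i$-set $I$, and let $k=\lceil\log n\rceil$.
Choose $k$ such cliques in turn. One that meets the union of $I$
and its predecessors in $j$ vertices can be chosen in at most
$(ks)^sn^{s-j}$ ways and needs at least $\binom s2-\binom j2$ new
edges. Hence $\E Z^k\le(s(ks)^sD_{i,s})^k$, and Markov's inequality
and a union bound give (T1). For (T2), there are at most
$\ell^{2nk}$ matrices of rank $k\ge1$. One with $e>nk/c$ nonzero
entries vanishes off the edges with probability at most
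$(1-\eps)^{e/2}$, which is less than $\ell^{-3nk}$ if $c$ is small.

For $1\le s\le r-1$ let $B_s=\{b_1,\dots,b_{r-1-s}\}$, let $X_s$ be
the number of $s$-cliques $S$ of $G[V\sm B_s]$ with
$S\cup B_s\in\HH$, and put
\[
\bar X_s=MX_s\big/\big(n^sp^{\binom s2}\big).
\]
Thus $X_{r-1}$ is the size of the family $\F$ of cliques in $\HH$,
and $X_1=w_b$.

\medskip\noindent
\emph{Step 1: the edges at $v$.} Condition on $\varphi$ and on a
typical $G[V]$. We claim that then
\begin{equation}\label{step1}
|\E\zeta^Q|\le\exp[-\Omega(\bar X_{r-1})]+n^{-4}.
\end{equation}
Here $Q=\sum h(S)\prod_{a\in S}z_a$, summed over the $(r-1)$-cliques
$S$ of $G[V]$, and $z_a$ is the indicator of the edge $va$.

As in \cite{DKR}, we generate the $z_a$ in two rounds. Given
$\lambda\le\eps p$, first choose a $\lambda$-random set
$R\subseteq V$, and for $a\notin R$ let $z_a=1$ with probability
$(p-\lambda/2)/(1-\lambda)$. Then toss fair coins for the $z_a$
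with $a\in R$. Call a subfamily of $\F$ \emph{scattered} if its
members are disjoint and no edge joins two of them. Let
$E_1,\dots,E_\nu$ be a largest scattered family inside $R$, and
condition on all variables outside $\bigcup E_i$. The only
$(r-1)$-cliques in $\bigcup E_i$ are the $E_i$. So
Lemma~\ref{CS}, with each class containing one vertex of each
$E_i$, bounds the $2^{r-1}$th power of the modulus of the
conditional expectation by
$\prod_i[1-2^{1-r}(1-\operatorname{Re}\zeta^{h(E_i)})]$.
Thus, for a constant $c_0>0$,
\begin{equation}\label{coins}
|\E\zeta^Q|\le\E e^{-c_0\nu}.
\end{equation}
There are now three cases.

\smallskip
(i) Suppose $p\le n^{-4\eta}$. Take
$\lambda=\eps p(M/d)^{1/(r-1)}$. Then
\[
(\lambda n)^{r-1}=\eps^{r-1}Mp^{-\binom{r-1}2},\qquad
\mu:=\lambda^{r-1}|\F|=\eps^{r-1}\bar X_{r-1}.
\]
For $1\le j\le r-2$ we have
\[
(\lambda n)^{r-1-j}p^{\binom{r-1}2-\binom j2}
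\le Mp^{j(r-1-j)/2}\le Mp^{1/2}\le n^{-\eta}.
\]
Also $\lambda\le n^{-\eta}$, so
$\lambda^{r-1-i}D_{i,r-1}\le n^{-\eta}$ for $1\le i\le r-2$. By
(T1), Lemma~\ref{Jan} therefore applies to $\F$ and its subfamilies
with $\Lambda=2$.

Next, \eqref{dj} gives $\lambda^{r-1}D_{1,r-1}\le M/n$. So by (T1),
if $Z$ is a set of at most $r\mu/100$ vertices, the number of
members of $\F$ meeting $Z$ or its neighborhood is
\[
O(\mu\cdot np\cdot D_{1,r-1}\log^{2r}n)
=O(Mp\log^{2r}n)|\F|\le|\F|/2 .
\]
We now count maximal families, as in \cite{Spencer}. If
$\nu\le\mu/100$, then $R$ contains a scattered family of some size
$i\le\mu/100$, with union $Z$ say, and contains no member of $\F$
avoiding $Z$ and its neighborhood. For a given family these two
events are independent, and the second has probability at most
$e^{-\mu/4}$. Hence
\[
\Pr(\nu\le\mu/100)\le e^{-\mu/4}\sum_{i\le\mu/100}\frac{\mu^i}{i!}
\le e^{-\mu/4}(100e)^{\mu/100}\le e^{-\mu/6}.
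\]
So the right side of \eqref{coins} is at most
\[
1-(1-e^{-\mu/6})(1-e^{-c_0\max\{1,\mu/100\}})\le e^{-\Omega(\mu)},
\]
which gives \eqref{step1}.

\smallskip
(ii) Suppose $p>n^{-4\eta}$ and
$\alpha:=|\F|/n^{r-1}\le n^{-1/4}$. Then
$\bar X_{r-1}\le n^{1/4}\alpha\le1$. Take $\lambda=\eps p$.
Lemma~\ref{Jan} applies with $\Lambda=2^r(\lambda n)^{r-2}$ and
gives
$\Pr(\nu=0)\le\exp[-2^{-r}\alpha\lambda n]\le\exp[-\bar X_{r-1}]$.
Again \eqref{coins} gives \eqref{step1}.

\smallskip
(iii) Suppose $p>n^{-4\eta}$ and $|\F|>n^{r-5/4}$. Partition $V$
into $r-1$ classes so that a constant fraction of the members of
$\F$ meet all the classes, and apply Lemma~\ref{CS} to the original
variables $z$. It is enough to show that
$\E\zeta^{T(y)}\le\exp[-n^{\Omega(1)}]$, where $y=z-z'$. The $y_a$
are independent, and none takes any value mod $\ell$ with
probability more than $1-2\eps p$.

Consider a matrix $D$ as in (T2), with $e$ nonzero entries. If we
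delete at most $e/(2n)$ rows, the remaining matrix has rank
$\Omega(e/n)$, so it annihilates $y$ with probability at most
$\exp[-\Omega(pe/n)]$. (Condition on the coordinates outside a
column basis.) A union bound over the deleted rows shows that,
except with probability $\exp[-\Omega(pe/n)]$, the vector $Dy$ has
$\Omega(pe/(n\log n))$ nonzero entries.

Now take an $s$-linear form, $s\ge2$, with at least $\alpha n^s$
nonzero coefficients, all on cliques. Fixing the first $s-2$
indices slices it into matrices as in (T2), and at least half of
the nonzero coefficients lie in slices with $e\ge\alpha n^2/2$.
Substitute $y$ in the last class. Except with probability
$n^r\exp[-\Omega(p\alpha n)]$, we get an $(s-1)$-linear form with
$\Omega(\alpha p/\log n)n^{s-1}$ nonzero coefficients, again all on
cliques. Starting from $T$ and doing this $r-2$ times, we always
have $\alpha\ge n^{-1/2}$, and we end with a linear form having at
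least $n^{1/2}$ nonzero coefficients. Averaging over the last class
now gives at most $\exp[-\Omega(pn^{1/2})]$. This completes the
proof of \eqref{step1}.

\medskip\noindent
\emph{Step 2: fixing vertices of the clique.} We claim that for
$1\le s\le r-2$ and each constant $c\in(0,1]$ there is a constant
$c'\in(0,1]$ with
\begin{equation}\label{step2}
\E\exp[-c\bar X_{s+1}]\le\E\exp[-c'\bar X_s]+n^{-4}.
\end{equation}
Fix $B=B_{s+1}$. For $a\in V_0\sm B$ let $\F_a$ be the family of
$s$-cliques $S$ of $G[V\sm(B\cup\{a\})]$ with
$S\cup B\cup\{a\}\in\HH$, and let $Y_a$ be the number of its
members that lie in the neighborhood of $a$. Then
$\sum_aY_a\le(s+1)X_{s+1}$. So, with $a=b_{r-1-s}$ and
$\tau=cM/(3r^2d_{s+1})$, Jensen's inequality gives
\[
\exp[-c\bar X_{s+1}]\le\exp[-\tau\E_aY_a]\le\E_ae^{-\tau Y_a}.
\]
Since $h$ is local, $\F_a$ is determined by $\varphi$ and $G-a$,
and the neighborhood of $a$ is a $p$-random set independent of
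these. If $G-a$ is typical, Lemma~\ref{Jan} applies with
\[
\Lambda=2^r\log^rn\max_{1\le i\le s}p^{s-i}D_{i,s}
\le2^r\log^rn\max_{1\le j\le s}d_{s+1}/d_{j+1},
\]
and $\tau\Lambda\le1$ by \eqref{dj}. The conditional expectation of
$e^{-\tau Y_a}$ is then at most
$\exp[-\tau p^s|\F_a|/2]=\exp[-c\bar X_s/(6r^2)]$. This proves
\eqref{step2}, and \eqref{linkA} follows from \eqref{step1} and
\eqref{step2}.

\medskip\noindent
\emph{Step 3: dense supports.} Stopping one step earlier gives
$|\E\zeta^Q|\le\E\exp[-\Omega(\bar X_2)]+O(n^{-4})$. Take $s=1$ in
the notation of Step 2. For each $a\in V_1$, given $\varphi$ and
$G-a$, the variable $Y_a$ is binomial with parameters $w_a$ and
$p$. So except with probability $ne^{-\Omega(np)}$ we have
$Y_a\ge pw_a/2$ for every $a$ with $w_a\ge2^{-9}m$. If
$\delta>2^{-8}$, these $w_a$ sum to at least $2^{-9}m^2$, and then
$\bar X_2=\Omega(M)$. This gives \eqref{linkB}.
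\end{proof}

\subsection*{The recursion}

\begin{proof}[Proof of Theorem \ref{MT}]
We work in the commutative ring
\[
\ZZ[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),
\]
write $x_S=\prod_{a\in S}x_a$, and call an element zero if all its
coefficients vanish mod $\ell$. For $W\subseteq[n]$ let $P_{W,k}$
be the sum of $x_{K_1}\cdots x_{K_k}$ over all matchings
$\{K_1,\dots,K_k\}$ of $\K[W]$, with $P_{W,0}=1$. Thus
$P_{[n],n/r}=Nx_{[n]}$.

A \emph{state} $\sigma=(W,J,k)$ consists of an integer $k\ge0$, a
set $W\subseteq[n]$ of size $n/r+(r-1)k$, and a collection $J$ of
$j\le n/r-k$ disjoint ordered pairs of distinct vertices of $W$.
Vertices of $W$ in no pair are \emph{free}. Put
\[
\pi_J=\prod_{(a,a')\in J}(x_a-x_{a'}),\qquad
f_\sigma=P_{W,k}\,\pi_J .
\]
Each monomial of $f_\sigma$ misses exactly $t:=n/r-k-j$ vertices of
$W$, and we call $t$ the \emph{level} of $\sigma$. At level $0$ we
write $f_\sigma=N_\sigma x_W$. Define
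\[
F(\sigma)=\begin{cases}
\max\{|\E\zeta^{N_\sigma}|:\zeta\text{ admissible}\}&\text{if }t=0,\\
\Pr(f_\sigma\text{ is zero})&\text{if }t\ge1,
\end{cases}
\]
and let $F(k,j)$ be the maximum of $F(\sigma)$ over states with
parameters $k$ and $j$. For \eqref{goal} we must bound $F(n/r,0)$.

With $\kappa$ as in Proposition~\ref{link}, let
\[
\gamma_t=\begin{cases}
1-e^{-\kappa/2}&\text{if }t=0,\\
\kappa/1560&\text{if }1\le t<24\log n,\\
1-e^{-\kappa t/8}&\text{if }t\ge24\log n.
\end{cases}
\]
We will show that for $k\ge1$ and $j\le n/(4r)$,
\begin{equation}\label{rec}
F(k,j)\le(1-\gamma_t)\Big(F(k-1,j+1)+\frac{9r}n\Big)
+\gamma_tF(k-1,j)+3n^{-3}.
\end{equation}
The two terms $F$ on the right have levels $t$ and $t+1$.

Let us first see that this is enough. Put
$\Gamma_t=\sum_{s=t}^{n/r}(1-\gamma_s)/\gamma_s$. We claim that
\begin{equation}\label{sol}
F(k,j)\le\frac{9r}n(j+2\Gamma_t)+3kn^{-3}.
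\end{equation}
If $j>n/(4r)$, the right side exceeds $1$. If $j\le n/(4r)$ and
$k=0$, then $t\ge1$ and $f_\sigma=\pi_J$ is nonzero, so $F=0$. The
remaining cases follow from \eqref{rec} by induction on $k$,
because
\[
(1-\gamma_t)(j+2+2\Gamma_t)+\gamma_t(j+2\Gamma_{t+1})=j+2\Gamma_t .
\]
For $t\ge24\log n$ we have $(1-\gamma_t)/\gamma_t\le8/(\kappa t)$,
and for smaller $t$ this ratio is $O(1/\kappa)$. So
$\Gamma_0=O(\kappa^{-1}\log n)$, and \eqref{sol} gives
\eqref{goal}.

\medskip
It remains to prove \eqref{rec}. Fix a state $\sigma=(W,J,k)$ with
$k\ge1$ and $j\le n/(4r)$; it has at least $n/(2r)$ free vertices.
Choose a free vertex $v$, and let $V=W\sm\{v\}$. Let $V_0$ be the
set of free vertices in $V$, and put $g=P_{V,k-1}\pi_J$. The part
of $f_\sigma$ divisible by $x_v$ is
\begin{equation}\label{expand}
x_v\sum\{gx_S:S\subseteq V,\ S\cup\{v\}\in\K\}.
\end{equation}
Define $h(S)=\varphi(gx_S)$, where $\varphi$ is as follows. If
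$t=0$, then $\varphi$ extracts the coefficient of $x_V$, so that
$Q=N_\sigma$. If $t\ge1$, then $\varphi$ is a uniformly random
linear functional on our ring reduced mod $\ell$, with values read
as integers. In that case $\E\omega^Q$ is the probability that
\eqref{expand} is zero, which is at least $F(\sigma)$. Since
$gx_S=P_{V\sm S,k-1}\pi_Jx_S$, the function $h$ is local. So in
both cases $F(\sigma)$ is at most the right sides of \eqref{linkA}
and \eqref{linkB}.

Write $g'=gx_A$, so that $u_b(a)=\varphi(g'x_bx_a)$. Call
$b\in V_1$ \emph{live} if $g'x_b$ is nonzero and \emph{dead}
otherwise, and set
\[
\psi_b=e^{-\kappa w_b},\qquad
\rho_b=\Big|\frac1m\sum_{a\in V_1}\omega^{u_b(a)}\Big|^2 .
\]
If $w_b=0$, and in particular if $b$ is dead, then
$\psi_b=\rho_b=1$.

Let $W'=V\sm(A\cup\{b\})$. Then $g'x_b=x_Ax_bf_{\sigma'}$ for the
state $\sigma'=(W',J,k-1)$, which has level $t+1$. Hence
\begin{equation}\label{dead}
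\Pr(b\text{ is dead})\le F(k-1,j).
\end{equation}
Next, $\rho_b$ is the average of $\omega^{u_b(a)-u_b(a')}$ over
$a,a'\in V_1$. If $a,a',b$ are distinct, then
$g'x_b(x_a-x_{a'})=x_Ax_bf_{\sigma''}$ for the state
$\sigma''=(W',J\cup\{(a,a')\},k-1)$, which has level $t$. The
expectation of $\omega^{u_b(a)-u_b(a')}$ is then
$\E\omega^{N_{\sigma''}}$ if $t=0$ and $F(\sigma'')$ if $t\ge1$.
The three vertices fail to be distinct with probability at most
$3/m\le9r/n$, so
\begin{equation}\label{pair}
\E\rho_b\le F(k-1,j+1)+9r/n .
\end{equation}
By \eqref{dead} and \eqref{pair}, it is enough to prove that
\begin{equation}\label{need}
F(\sigma)\le(1-\gamma_t)\E\rho_b+\gamma_t\Pr(b\text{ is dead})+3n^{-3}.
\end{equation}

We always have $\rho_b\ge1-4\theta_b$, and we may assume that
$\kappa m\ge48\log n$. If $\theta_b\le1/8$, then
$\rho_b\ge e^{-8\theta_b}\ge e^{-\kappa w_b/2}$. If
$\theta_b>1/8$, then $e^{-\kappa w_b/2}\le n^{-3}$. In either case
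\begin{equation}\label{star}
\psi_b\le e^{-\kappa w_b/2}\rho_b+n^{-3}.
\end{equation}

\medskip\noindent
\emph{Level $0$.} If $b$ is live, some monomial with nonzero
coefficient in $g'x_b$ misses a single vertex $a$ of $V$, and
$u_b(a)$ is nonzero. So $w_b\ge1$, and \eqref{need} follows from
\eqref{linkA} and \eqref{star}.

\medskip\noindent
\emph{Levels $t\ge24\log n$.} If $b$ is live, some monomial $x_U$
with nonzero coefficient in $g'x_b$ misses $t+1$ vertices of $V$.
For these vertices $a$, the elements $g'x_bx_a$ are linearly
independent mod $\ell$, since $x_Ux_a$ occurs in $g'x_bx_a$ and in
none of the others. The corresponding $u_b(a)$ are therefore
independent and uniform mod $\ell$, and
$\Pr_\varphi(w_b<t/4)\le e^{-t/8}\le n^{-3}$. Again \eqref{need}
follows from \eqref{linkA} and \eqref{star}.

\medskip\noindent
\emph{Levels $1\le t<24\log n$.} Put $\beta=\kappa/24$, and call
$\varphi$ \emph{thin} if $\delta\le2^{-8}$. A convex combination of
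\eqref{linkA} and \eqref{linkB} gives
\begin{equation}\label{mix}
F(\sigma)\le\E\big[(1-\beta)\psi_b+\beta\one_{\rm thin}\big]+n^{-3}.
\end{equation}
Fix $g$ and $A$. We claim first that for every $\varphi$,
\begin{equation}\label{point}
(1-\beta)\E_b\psi_b+\beta\one_{\rm thin}\le
\E_b\rho_b-\beta\,\E_b\big[\rho_b-\one_{\{{\rm thin},\,w_b=0\}}\big]+n^{-3}.
\end{equation}
If $\varphi$ is not thin, this follows from \eqref{star}. Suppose
it is thin, and let $\alpha$ be the fraction of $b\in V_1$ with
$w_b\ge1$. Since $u_b(a)=u_a(b)$ on $V_1$, we have
$\delta\le\alpha^2$, and so $\delta\le\alpha/16$. Thus at most a
fraction $\alpha/2$ of the $b$ have $\theta_b>1/8$. For at least a
fraction $\alpha/2$ we therefore have $w_b\ge1$ and
$\rho_b\ge1/2$, and for these \eqref{star} gives
$\psi_b\le\rho_b-\kappa/6+n^{-3}$. It follows that
\[
\E_b\psi_b\le\E_b\rho_b-\alpha\kappa/12+n^{-3},\qquad
1\le\E_b\rho_b+4\delta\le\E_b\rho_b+\alpha/4 .
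\]
So the left side of \eqref{point} is at most
$\E_b\rho_b-\beta\alpha+n^{-3}$. As
$\E_b[\rho_b-\one_{\{w_b=0\}}]\le\alpha$, this proves
\eqref{point}.

We claim next that for each live $b$,
\begin{equation}\label{gain}
{\textstyle\Pr_\varphi}(\text{thin},\ w_b=0)\le
\tfrac{64}{65}\,\E_\varphi\rho_b .
\end{equation}
Let $Y$ be the span mod $\ell$ of $\{g'x_bx_a:a\in V\}$, and let
$\nu$ be the distribution of $g'x_bx_a$ for $a$ uniform on $V_1$.
Then $w_b=0$ exactly when $\varphi$ vanishes on $Y$, and
\[
{\textstyle\Pr_\varphi}(w_b=0)=1/|Y|,\qquad
\E_\varphi\rho_b=\sum_{y\in Y}\nu(y)^2\ge1/|Y| .
\]
If $|Y|\sum\nu(y)^2\ge65/64$, we are done. Otherwise, by
Cauchy--Schwarz, $\nu$ is within distance $1/16$ of the uniform
distribution on $Y$. For linear forms $\xi,\xi'$ in the variables
$x_a$ ($a\in V$), the rule
\[
(g'x_b\xi,\ g'x_b\xi')\mapsto g'x_b\xi\xi'
\]
gives a well-defined bilinear map on $Y\times Y$. This map is not
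identically zero, since the monomials of $g'x_b$ miss $t+1\ge2$
vertices of $V$. It is therefore nonzero on at least a quarter of
$Y\times Y$, and so $g'x_bx_ax_{a'}$ is nonzero for at least an
eighth of the pairs $(a,a')\in V_1^2$.

For each such pair, $g'x_ax_{a'}$ lies outside $Y$, because
multiplication by $x_b$ annihilates $Y$. So even given that
$\varphi$ vanishes on $Y$, the value $u_a(a')$ is uniform mod
$\ell$. Hence $\E_\varphi[\delta\mid w_b=0]\ge1/16$. Since
$\delta\le1$, this implies
\[
{\textstyle\Pr_\varphi}(\text{not thin}\mid w_b=0)\ge1/16-2^{-8}>1/65,
\]
and \eqref{gain} follows.

Finally, average \eqref{point} over $\varphi$. The bracket on its
right side is always nonnegative, and for live $b$ its mean is at
least $\E_\varphi\rho_b/65$ by \eqref{gain}. Since
$\gamma_t=\beta/65$ and $\rho_b=1$ for dead $b$, \eqref{mix} gives
\[
F(\sigma)\le\E\rho_b-\gamma_t\E[\rho_b\one_{\{b\text{ live}\}}]+2n^{-3}
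=(1-\gamma_t)\E\rho_b+\gamma_t\Pr(b\text{ is dead})+2n^{-3}.
\]
This proves \eqref{need}, and with it the theorem.
\end{proof}

\section{Discussion}

Since Corollary~\ref{Cor} contains the order of the threshold in
Shamir's problem, it may help to sketch the mechanism without the
algebra. In the binomial model with $r=3$, let $\pi_t(n)$ be the
probability that some matching misses exactly $t$ vertices. Fix
$v$, and let $U_b$ be the set of $a$ for which $\K-\{v,a,b\}$ has
such a matching. By Jensen's inequality, with $b$ uniformly random,
\[
\pi_t(n)\ge\E\Big[1-\exp\Big(-\frac p2\sum_b|U_b|\Big)\Big]
\ge\E\Big[1-\exp\Big(-\frac{p(n-1)}2|U_b|\Big)\Big].
\]
The expected density of $U_b$ is $\pi_t(n-3)$. Moreover $U_b$ has
more than $t$ elements with probability $\pi_{t+1}(n-2)$ and is
empty otherwise. Concavity then gives a recursion like \eqref{rec},
in which the level rises at a rate of order $(t+1)d/n$. The
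logarithm in the threshold comes from the harmonic series.

The recursion uses the hypothesis $r\ge3$ in \eqref{gain}, through
the vertex $b$ whose variable annihilates $Y$. Some such use is
unavoidable, in view of the Pfaffian.

Theorem~\ref{MT} needs $d/\log n\to\infty$ because of the term
$9r/n$ in \eqref{rec}, and we do not expect its error bound to be
sharp. It would be interesting to know whether $N$ is already
equidistributed at the moment when every vertex first lies in a
member of $\K$. We also leave open the case of $F$-factors for
other graphs $F$, and that of Hamilton cycles in $G(n,p)$. Step 1
depends on the fact that the neighbors of $v$ in a clique are
adjacent to one another, and for cycles there is no such
constraint.

\end{document}
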